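\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\MS}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}

\title{Permutonestohedra by the greedy algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
To a root system with finite Coxeter group $W$ and a $W$-invariant building set, Gaiffi attached an explicit system of linear inequalities. His main theorem says that its solution set, the \emph{permutonestohedron}, is the convex hull of $|W|$ nestohedra, one in each open chamber, and lists its vertices. We give a short self-contained proof. One estimate shows that the constraints which are tight at a point form a nested set. A greedy procedure then produces the vertices, and a second one shows that no inequality is missing. The proof covers all of Gaiffi's parameters, and some others.
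\end{abstract}

\section{Introduction}

Fix a root system $\Phi$ spanning an $n$-dimensional euclidean space $V$, its finite reflection group $W$, and a $W$-invariant building set $\G$ that contains $V$. The purpose of this note is to give a simple proof of the main result of \cite{G}, which describes the permutonestohedron $P_\G(\Phi)$. The result has two parts, Theorems \ref{teo:nesto} and \ref{teo:permuto} below.\footnote{They carry the same numbers in the arXiv version of \cite{G}, to which all our references are made.} The first says that certain explicit inequalities cut out a nestohedron inside the fundamental chamber. The second identifies the convex hull of the $W$-orbit of this nestohedron with the solution set of a larger explicit system.

Building sets and nested sets come from the wonderful models of De Concini and Procesi \cite{DCP}, and nestohedra were constructed in \cite{FS,P,Z}. In type $A$, with the minimal building set, $P_\G(\Phi)$ is Kapranov's permutoassociahedron \cite{K}, first realized as a polytope by Reiner and Ziegler \cite{RZ}.

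The proof in \cite{G} defines candidate vertices by linear equations and then tests them. Three propositions show that the non-nested candidates violate an inequality, that the nested ones lie in the chamber (by induction on the levels of a tree), and that the nested ones satisfy all the inequalities. Two further propositions, one for each of two families of hyperplanes, show that every defining hyperplane supports a facet of the convex hull. That the hull has no other facets is left implicit.

We reverse this order, and build points that satisfy the inequalities \emph{by construction}. There are three steps.
\begin{itemize}
\item The constraints that are tight at any one point are nested (Lemma \ref{lem:tight}). This is the only place where the growth of the parameters matters.
\item Order the simple roots and make each coordinate in turn as small as the constraints allow. By the first step, the result is the vertex attached to that order (Proposition \ref{prop:greedy}).
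\item A dominant linear form is a nonnegative combination of the normals of $n$ defining hyperplanes through one such vertex (Lemma \ref{lem:flag}). So it has the same maximum on the permutonestohedron as on the nestohedron.
\end{itemize}
Only textbook facts on reflection groups and convex polyhedra are assumed. We do not even use that nestohedra exist.

Several ideas are borrowed. The construction is Gaiffi's, and the first step is a streamlined form of his estimate on non-redundant sums \cite[Lemma 3.1, Proposition 4.1]{G}, which extends that of Stasheff and Shnider \cite{SS}. For constraints with coefficients $0$ and $1$, related arguments appear in \cite{DP,CIO}. The other two steps adapt the primal and dual halves of Edmonds' greedy algorithm for polymatroids \cite{E}. The closest later work is by Castillo and Liu. In type $A$ they realize a different family of permutoassociahedra, with the same normal fan as Gaiffi's, by matching explicit vertices with a dissection into cones \cite{CL2}. In \cite{CL3} they derive the normal fan of the convex hull of the orbit of a suitably placed polytope from the normal fan of that polytope. The cones in our third step form a barycentric subdivision of the chamber; such subdivisions are studied in \cite{CL1,BC}.

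Section \ref{sec:building} collects the combinatorics. Section \ref{sec:construction} contains the construction, the two theorems and the estimate. The theorems are proved in Sections \ref{sec:nesto} and \ref{sec:permuto}. Section \ref{sec:examples}, which is not needed for the proofs, describes the facets and works out an example.

\section{Building sets, nested sets and flags}
\label{sec:building}

Root systems are understood as in \cite[\S1.2]{H}; they need not be irreducible or crystallographic. Let $\alpha_1,\dots,\alpha_n$ be the simple roots and $s_1,\dots,s_n$ the simple reflections. For $I\subseteq[n]=\{1,\dots,n\}$, let $V_I$ be the span of the $\alpha_i$ with $i\in I$, and $W_I$ the group generated by the corresponding $s_i$.

A \emph{building set} $\G$ is a family of nonzero subspaces spanned by roots, including all the root lines, such that each subspace spanned by roots is the direct sum of the maximal members of $\G$ inside it. We assume $V\in\G$ and work with
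\[\B=\{I\subseteq[n] : V_I\in\G\},\]
which is called $\G_{fund}$ in \cite{G}. It has three properties.
\begin{itemize}
\item[(B1)] The singletons and $[n]$ belong to $\B$.
\item[(B2)] If $A,B\in\B$ intersect, then $A\cup B\in\B$.
\item[(B3)] If $(\alpha_i,\alpha_j)\neq0$, then $\{i,j\}\in\B$.
\end{itemize}
For (B2), note that $V_A$ and $V_B$ must lie in the same summand of $V_{A\cup B}$. For (B3) with $i\ne j$, the plane $V_{\{i,j\}}$ contains at least three root lines, so it is not their direct sum.

The \emph{components} of $I\subseteq[n]$ are the maximal members of $\B$ contained in $I$. They partition $I$ by (B1) and (B2), and their spans are mutually orthogonal by (B3).

\begin{defin}
A family $\MS\subseteq\B$ is a \emph{nested set} if it contains $[n]$ and
\begin{equation}\tag{N}
\text{no } C\in\B \text{ is a union of members of } \MS \text{ properly contained in } C.
\end{equation}
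A polytope \emph{realizes the nestohedron} of $\B$ if its poset of nonempty faces is anti-isomorphic to the poset of nested sets under inclusion.
\end{defin}

Condition (N) restates the usual requirement that no union of two or more pairwise incomparable members of $\MS$ lies in $\B$. By (B2) it forces incomparable members to be disjoint. If $A_1,\dots,A_t\in\B$, each component of $A_1\cup\dots\cup A_t$ is the union of the $A_j$ that it contains. Hence:
\begin{equation}\label{eq:comp}
\text{if } \{A_1,\dots,A_t\} \text{ satisfies (N), every component of } A_1\cup\dots\cup A_t \text{ is one of the } A_j.
\end{equation}

An ordering $i_1,\dots,i_n$ of $[n]$ determines a \emph{flag} $F=(I_0,\dots,I_n)$, with $I_0=\emptyset$ and $I_k=\{i_1,\dots,i_k\}$. Let $\MS(F)$ be the set of all the components of $I_1,\dots,I_n$. If such a component has last element $i_k$, it is a component of $I_k$. Thus
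\begin{equation}\label{eq:SF}
\MS(F)=\{C_1,\dots,C_n\},\qquad i_k\in C_k\subseteq I_k,
\end{equation}
where $C_k$ is the component of $I_k$ that contains $i_k$. These $n$ sets are distinct.

\begin{lemma}\label{lem:extend}
Every nested set is contained in $\MS(F)$ for some flag $F$.
\end{lemma}

\begin{proof}
List its members $A_1,A_2,\dots$ by nondecreasing size. By \eqref{eq:comp}, the component of $J_t=A_1\cup\dots\cup A_t$ that contains $A_t$ is one of $A_1,\dots,A_t$, and by size it is $A_t$. Take any flag that passes through all the $J_t$.
\end{proof}

\section{The construction and the main theorems}
\label{sec:construction}

\subsection{The hyperplanes}

For $I\subseteq[n]$, write the half-sum of the positive roots in $V_I$ as
\[\pi_I=\sum_{i\in I}c^I_i\alpha_i,\qquad c_i^I>0,\]
and put $\delta=\pi_{[n]}$ and $\delta_I=\delta-\pi_I$. If $i\in I$, then $s_i$ permutes the positive roots of $V_I$ other than $\alpha_i$. So $s_i\pi_I=\pi_I-\alpha_i$, that is, $(\pi_I,\alpha_i)=\frac12(\alpha_i,\alpha_i)$; for $\delta$ this holds for every $i$. If $i\notin I$, then $(\pi_I,\alpha_i)\le0$, because distinct simple roots have nonpositive scalar product. Therefore
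\begin{equation}\label{eq:signs}
(\delta_I,\alpha_i)=0\quad\text{for } i\in I,\qquad\qquad(\delta_I,\alpha_i)>0\quad\text{for } i\notin I.
\end{equation}
In particular $\pi_I$ is the orthogonal projection of $\delta$ to $V_I$, so
\begin{equation}\label{eq:add}
\pi_{I\cup J}=\pi_I+\pi_J\quad\text{if } V_I\perp V_J,\qquad\text{and hence}\qquad \pi_I=\sum_{A\text{ component of }I}\pi_A .
\end{equation}

\begin{defin}
For $2\le m\le n$, consider the pairs $B\subset C$ in $\B$ with $|B|=m-1$ and $|C|=m$. Let $r_m$ be the largest among $1$ and all the ratios $c^C_i/c^B_i$ with $i\in B$. A list of positive numbers $\epsilon_1,\dots,\epsilon_n$ is \emph{admissible} if $\epsilon_m>2r_m\epsilon_{m-1}$ for $2\le m\le n$.
\end{defin}

The \emph{suitable} lists of \cite{G} are defined by the same inequalities, with $r_m$ replaced by the maximum $R^m_{m-1}$ of $\max_{i\in C}c^C_i/\min_{i\in B}c^B_i$ over the same pairs.\footnote{If there is no such pair we read $R^m_{m-1}$ as $1$, in agreement with the treatment of $A_1^n$ in \cite[\S3.3]{G}.} Since $R^m_{m-1}\ge c_i^C/c_i^B\ge1$, every suitable list is admissible.

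Fix an admissible list and put $a=\epsilon_n$. Let $\epsilon(I)$ be the sum of $\epsilon_{|A|}$ over the components $A$ of $I$, so that $\epsilon(\emptyset)=0$.

\begin{defin}
For $I\subsetneq[n]$ we set
\[H_I=\{x\in V:(x,\delta_I)=a-\epsilon(I)\},\qquad HS_I=\{x\in V:(x,\delta_I)\le a-\epsilon(I)\}.\]
\end{defin}

The three kinds of hyperplanes $H_V$, $H_A$, $\overline H_B$ of \cite{G} correspond to $I=\emptyset$, to $I\in\B$, and to the remaining $I$. Since $\epsilon_j+\epsilon_k<\epsilon_{j+k}$, we have $\epsilon(I)<a$. Thus $HS_I$ is the side of $H_I$ that contains the origin, as in \cite{G}.

\subsection{The two polytopes}

\begin{defin}
The \emph{fundamental nestohedron} $N$ and the \emph{permutonestohedron} $P_\G(\Phi)$ are
\[N=H_\emptyset\cap\bigcap_{A\in\B,\ A\ne[n]}HS_A,\qquad\qquad P_\G(\Phi)=\bigcap_{\sigma\in W}\ \bigcap_{I\subsetneq[n]}\sigma HS_I.\]
\end{defin}

The next two theorems hold for every admissible list. For suitable lists they are due to Gaiffi.

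\begin{teo}\label{teo:nesto}
The set $N$ is a polytope, lies in the open fundamental chamber, and realizes the nestohedron of $\B$. For each maximal nested set $\MS$, the hyperplanes $H_\emptyset$ and $H_A$ $(A\in\MS,\ A\neq[n])$ meet in a single point $v_\MS$, and these points are exactly the vertices of $N$.
\end{teo}

\begin{teo}\label{teo:permuto}
We have $P_\G(\Phi)=\operatorname{conv}\bigl(\bigcup_{\sigma\in W}\sigma N\bigr)$. The vertices of this polytope are exactly the points $\sigma v_\MS$, for $\sigma\in W$ and $\MS$ a maximal nested set.
\end{teo}

\subsection{The role of the parameters}

We enlarge $N$ to the unbounded polyhedron
\[Q=\{x\in V:(x,\pi_A)\ge\epsilon(A)\text{ for all }A\in\B\}.\]
It lies in the open fundamental chamber, since $\pi_{\{i\}}=\alpha_i/2$. For $x\in Q$, call $A\in\B$ \emph{tight} at $x$ if $(x,\pi_A)=\epsilon(A)$, and let $\T(x)$ be the family of tight sets. On $H_\emptyset$ we have $(x,\delta_I)=a-(x,\pi_I)$, so there the conditions $x\in HS_I$ and $x\in H_I$ read $(x,\pi_I)\ge\epsilon(I)$ and $(x,\pi_I)=\epsilon(I)$. In particular
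\[N=\{x\in Q:[n]\in\T(x)\}.\]

\begin{lemma}\label{lem:tight}
For every $x\in Q$, the family $\T(x)$ satisfies \textup{(N)}.
\end{lemma}

\begin{proof}
For $A\in\B$ put $p^A=\pi_A/\epsilon(A)=\sum_i p^A_i\alpha_i$. We claim that
\begin{equation}\label{eq:halve}
p^C_i<2^{-d}\,p^B_i\qquad\text{for } B,C\in\B,\quad i\in B\subsetneq C,\quad d=|C|-|B|.
\end{equation}
For $d=1$ this follows from the definition of an admissible list. Let $d>1$. If some $\alpha_j$ with $j\in C\setminus B$ is not orthogonal to $V_B$, then $B\cup\{j\}\in\B$ by (B3) and (B2), and we apply induction to both inclusions in $B\subset B\cup\{j\}\subset C$. Otherwise $c^C_i=c^B_i$ by \eqref{eq:add}, while $\epsilon(C)>2^d\epsilon(B)$. This proves \eqref{eq:halve}.

Suppose now that $C\in\B$ is the union of tight proper subsets $B_1,\dots,B_q$, with $q$ minimal. Each $B_l$ has an element that lies in none of the others, so $|C|-|B_l|\ge q-1$ for all $l$. As $2^{q-1}\ge q$, \eqref{eq:halve} gives $p^C_i<p^{B_l}_i/q$ for $i\in B_l$. Every $i\in C$ lies in some $B_l$, and all the $(x,\alpha_i)$ are positive. We reach the contradiction
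\[1\le(x,p^C)<\frac1q\sum_{l=1}^q(x,p^{B_l})=1.\qedhere\]
\end{proof}

\section{The nestohedron in the fundamental chamber}
\label{sec:nesto}

In this section we construct the vertices of $N$ and prove Theorem \ref{teo:nesto}.

\begin{prop}\label{prop:greedy}
For every flag $F=(I_0,\dots,I_n)$ there is a point $v_F\in N$ with $\MS(F)\subseteq\T(v_F)$. It lies on $H_{I_0},\dots,H_{I_{n-1}}$.
\end{prop}

\begin{proof}
Renumber the simple roots so that $I_k=[k]$, and use the coordinates $x_i=(x,\alpha_i)$. For $k=1,\dots,n$ in turn, let $x_k$ be the least real number such that
\[\sum_{i\in A}c^A_ix_i\ge\epsilon(A)\qquad\text{for all }A\in\B\text{ with }\max A=k.\]
This number exists, because $c^A_k>0$ and $A=\{k\}$ is one of these sets. The resulting point $v_F$ lies in $Q$, and each $k$ is the largest element of a tight set. So each $[k]$ is a union of tight sets. By Lemma \ref{lem:tight} and \eqref{eq:comp}, all the components of $[k]$ are tight. For $k=n$ this gives $v_F\in N$. For $k<n$, summing over the components gives $(v_F,\pi_{I_k})=\epsilon(I_k)$ by \eqref{eq:add}, so $v_F\in H_{I_k}$.
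\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:nesto}]
On $N$ the coordinates $x_i=(x,\alpha_i)$ are positive and satisfy $\sum_i c_i^{[n]}x_i=a$. So $N$ is a polytope in the open chamber. Its nonempty faces correspond bijectively to the distinct families $\T(x)$, $x\in N$, with inclusions reversed, as for any polyhedron. By Lemma \ref{lem:tight} these families are nested sets. We must show that every nested set occurs.

Each $\MS(F)$ is nested, since $[n]\in\MS(F)\subseteq\T(v_F)$. All the $\MS(F)$ have $n$ elements, so by Lemma \ref{lem:extend} they are exactly the maximal nested sets. In particular $\T(v_F)=\MS(F)$. By \eqref{eq:SF}, the vectors $\pi_A$ with $A\in\MS(F)$ are triangular with respect to the simple roots, with nonzero diagonal. They are thus a basis of $V$, so $v_{\MS(F)}$ is well defined and equals $v_F$.

Given a nested set $\MS$, choose $F$ with $\MS\subseteq\MS(F)$. Choose $y\in V$ with $(y,\pi_A)=0$ for $A\in\MS$ and $(y,\pi_A)=1$ for $A\in\MS(F)\setminus\MS$. For small $t>0$ we have $v_F+ty\in N$ and $\T(v_F+ty)=\MS$. Hence $N$ realizes the nestohedron. Its vertices correspond to the maximal nested sets, so they are the points $v_F$.
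\end{proof}

\section{From the nestohedron to the convex hull of its orbit}
\label{sec:permuto}

We turn to Theorem \ref{teo:permuto}. A vector $u$ is \emph{dominant} if $(u,\alpha_i)\ge0$ for all $i$. We use three standard facts \cite[\S1.12]{H}. Every $W$-orbit contains a dominant vector. If $u$ is dominant and $\sigma\in W$, then $u-\sigma u$ is a nonnegative combination of simple roots. The stabilizer of a dominant vector is generated by the simple reflections that fix it.

By \eqref{eq:signs}, $\delta_I$ is dominant with stabilizer $W_I$. So for $x$ in the open fundamental chamber,
\begin{equation}\label{eq:dom}
(\sigma x,\delta_I)=(x,\sigma^{-1}\delta_I)\le(x,\delta_I),\qquad\text{with equality if and only if }\sigma\in W_I.
\end{equation}

\begin{lemma}\label{lem:flag}
Every dominant vector $u$ can be written as $\sum_{k=0}^{n-1}\lambda_k\delta_{I_k}$, for some flag $(I_0,\dots,I_n)$ and some $\lambda_k\ge0$.
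\end{lemma}

\begin{proof}
Start from $u_0=u$ and $I_0=\emptyset$. Suppose that $k<n$ and that $u_k$ is dominant and orthogonal to $V_{I_k}$. Let $\lambda_k$ be the minimum of $(u_k,\alpha_i)/(\delta_{I_k},\alpha_i)$ over $i\notin I_k$, and form $I_{k+1}$ by adding to $I_k$ an index that attains it. By \eqref{eq:signs}, $\lambda_k\ge0$, and $u_{k+1}=u_k-\lambda_k\delta_{I_k}$ is dominant and orthogonal to $V_{I_{k+1}}$. The process ends with $u_n=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:permuto}]
Write $P=P_\G(\Phi)$ and $K=\operatorname{conv}(\bigcup_\sigma\sigma N)$. Both sets are $W$-invariant. For $x\in N$, $\sigma\in W$ and $I\subsetneq[n]$, \eqref{eq:dom} and \eqref{eq:add} give
\begin{equation}\label{eq:chain}
(\sigma x,\delta_I)\le(x,\delta_I)=a-\sum_{A\text{ component of }I}(x,\pi_A)\le a-\epsilon(I).
\end{equation}
Thus $K$ lies in every $HS_I$, and $K\subseteq P$ by invariance.

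Conversely, let $u$ be dominant, and take $F$ and $\lambda_k$ from Lemma \ref{lem:flag}. For every $y\in P$, Proposition \ref{prop:greedy} gives
\[(y,u)=\sum_{k=0}^{n-1}\lambda_k(y,\delta_{I_k})\le\sum_{k=0}^{n-1}\lambda_k\bigl(a-\epsilon(I_k)\bigr)=(v_F,u)\le\max_{x\in K}\,(x,u).\]
By invariance, $(y,u)\le\max_{x\in K}(x,u)$ holds for all $y\in P$ and all $u\in V$. No hyperplane can therefore strictly separate a point of $P$ from the polytope $K$, and $P=K$.

By Theorem \ref{teo:nesto}, $K$ is the convex hull of the points $\sigma v_\MS$, so its vertices are among them. By \eqref{eq:dom} with $I=\emptyset$, the form $(\cdot,\delta)$, which equals $a$ on $N$, is smaller than $a$ on $\sigma N$ for $\sigma\ne e$. Hence $N$ is a face of $K$. So every $v_\MS$ is a vertex of $K$, and so is every $\sigma v_\MS$.
\end{proof}

\begin{rem}
Both proofs use admissibility only through Lemma \ref{lem:tight}, so they also cover the \emph{suitable functions} of \cite[\S3.3]{G}. There the positive numbers $\epsilon(A)$, $A\in\B$, may depend on more than $|A|$. For each non-redundant union $C=B_1\cup\dots\cup B_q$ in $\B$ with $q>1$, one assumes $\epsilon(C)>\sum_l R_l\,\epsilon(B_l)$, where the $R_l$ are such that $\sum_l R_l\pi_{B_l}-\pi_C$ is a nonnegative combination of simple roots. Pairing this vector with $x\in Q$ shows that the $B_l$ cannot all be tight at $x$, which is Lemma \ref{lem:tight}. The origin still lies in $HS_I$, as $\epsilon(I)\le(x,\pi_I)<(x,\delta)=a$ for $x\in N$.
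\end{rem}

\section{Facets and an example}
\label{sec:examples}

\subsection{The facets}

The description of the face poset in \cite[\S6]{G} rests on the incidences between vertices and facets \cite[Propositions 5.1, 5.2]{G}. These can be read off from the proof above.

\begin{cor}
For every $I\subsetneq[n]$, the set $P_\G(\Phi)\cap H_I$ is a facet. It contains $\sigma v_\MS$ if and only if $\sigma\in W_I$ and every component of $I$ belongs to $\MS$.
\end{cor}

\begin{proof}
The second claim is the case of equality in \eqref{eq:chain}. For the first, let $(\cdot,z)$ be constant on $P_\G(\Phi)\cap H_I$; we show that $z\in\R\delta_I$. The components of $I$ form, together with $[n]$, a nested set $\MS_0$, since they lie in $\MS(F)$ for any flag through $I$. The corresponding face of $N$ is $N\cap H_I$, and its affine span is given by $(x,\pi_A)=\epsilon(A)$ for $A\in\MS_0$. Hence $z\in\R\delta+V_I=\R\delta_I\oplus V_I$. For $x\in N\cap H_I$ and $i\in I$, the point $s_ix$ also lies in $P_\G(\Phi)\cap H_I$, and $x-s_ix$ is a nonzero multiple of $\alpha_i$. So $z\perp V_I$, and $z\in\R\delta_I$.
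\end{proof}

\subsection{The permutoassociahedron}

Let $\Phi=A_n$ and let $\G$ be minimal, so that $\B$ consists of the intervals of $[n]$. If $C$ is an interval with $m$ elements, the coefficient of $\pi_C$ at its $t$-th element is $t(m+1-t)/2$. This gives
\[r_m=2,\qquad\qquad R^m_{m-1}=\frac{\lfloor(m+1)^2/4\rfloor}{m-1}.\]
Suitable lists therefore grow at least factorially, whereas admissibility only asks for $\epsilon_m>4\epsilon_{m-1}$. The constant $4$ is sharp for $n=2$, where $N$ is given by $x_1+x_2=\epsilon_2$ and $x_1,x_2\ge2\epsilon_1$.

For $n=3$ and the list $1,5,25$, the polyhedron $Q$ is given by
\[x_1,x_2,x_3\ge2,\qquad x_1+x_2\ge5,\qquad x_2+x_3\ge5,\qquad \tfrac32x_1+2x_2+\tfrac32x_3\ge25.\]
The procedure of Proposition \ref{prop:greedy} yields $(2,3,\frac{32}3)$ for the order $123$ and $(3,2,11)$ for the order $213$. The orders $321$ and $231$ give their mirror images, and both $132$ and $312$ give $(2,\frac{19}2,2)$. These are the vertices of the pentagon $N$, and their $120$ images under $S_4$ are the vertices of the three-dimensional permutoassociahedron.

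\end{document}
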